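\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[a4paper, top=3cm, bottom=3cm, left=2cm, right=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\As}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\Hc}{\mathcal H^{n-1}_\infty}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\BD}{\mathrm{BD}}
\newcommand{\BDD}{\mathrm{BD}_{\mathrm{dev}}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
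\newcommand{\restr}{\,\llcorner\,}
\newcommand{\wt}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Flexibility and closure properties of $\SBV^{\A}(\Omega)$]{Flexibility and closure properties of $\SBV^{\A}(\Omega)$:\\ $\C$-ellipticity does not imply piecewise rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether the theory of free discontinuities passes from $\BV$ and $\BD$ to the spaces $\BV^{\A}$ defined by first-order $\C$-elliptic operators. The main result is that it does not. For $n\geq3$, let $\A$ be the deviatoric symmetric gradient acting on trace-free symmetric tensors of sufficiently high rank. Then every smooth compactly supported field agrees with some $\A u$, $u\in W^{1,1}$, outside a set of arbitrarily small $(n-1)$-dimensional Hausdorff content. Consequently piecewise rigidity, the Korn--Poincar\'e inequality for small jump sets and the lower semicontinuity of $\Hn(J_u)$ in Ambrosio's compactness theorem all fail, and the Griffith energy relaxes to zero. We also prove that the other half of Ambrosio's theorem, the closure of special functions, holds for every $\C$-elliptic operator. This includes $\BDD$, where slicing is not available.
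\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In many models of continuum mechanics the energy sees only a part $\A u$ of the gradient of the unknown. One would like to know under which conditions on $\A$ the resulting space behaves as $\BV$ does. The condition that has emerged is \textit{$\C$-ellipticity}, which is equivalent to the finite dimensionality of $\Ker(\A)$. It gives traces and Poincar\'e inequalities \cite{BDG}, the structure of the jump part \cite{AS}, plane wave rigidity \cite{AR26} and an endpoint Korn estimate \cite{Car}.

A guiding example is the space $\BDD$ of functions of bounded deviatoric deformation. Caroccia and Van Goethem \cite{CVG} computed its wave cone and classified its maps with constant polar, with a view to relaxation and homogenization. They also point out what separates it from $\BD$: the one-dimensional slices of its elements are not controlled.

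Slicing is the tool behind the basic theorems on cracks in $\BD$. In this paper we ask whether it is only a convenience, that is, whether these theorems follow from $\C$-ellipticity alone. We show that one of them does and that the others do not. The counterexamples are the higher rank members of the family to which the deviatoric operator belongs.

\subsection{The deviatoric symmetric gradient}
Symmetric trace-free tensors of rank $k$ on $\R^n$ can be identified with the space $\mathbf H_k$ of harmonic polynomials in $y\in\R^n$ which are homogeneous of degree $k$. For $k\ge1$ and $u:\Omega\to\mathbf H_k$, the trace-free part of the symmetric gradient of $u$ is the $\mathbf H_{k+1}$-valued field
\begin{equation}\label{eq:Edk}
\E_d^k u:=\sum_{s=1}^n\left(y_s-\frac{|y|^2}{n+2k-2}\,\partial_{y_s}\right)\partial_{x_s}u .
\end{equation}
For $k=1$ this is the quadratic form of $\E_d u=\E u-\frac{\mathrm{div}(u)}{n}\mathrm{Id}$, the operator defining $\BDD$. For $n\geq3$ all the operators $\E_d^k$ are isotropic and $\C$-elliptic. Their kernels consist of the conformal Killing tensors (see \cite{DS}).

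For a general first-order operator $\A$ from $V$ to $W$ and $u\in\BV^{\A}(\Omega)$ we write
\[
\A u=e(u)\Ln+\A^s u
\]
for the Radon--Nikod\'ym decomposition. We say that $u\in\SBV^{\A}(\Omega)$ if $\A^su$ is concentrated on a set which is $\sigma$-finite for $\Hn$. In $\BV$, $\BD$ and $\BDD$ this means that $\A^su$ is concentrated on the jump set $J_u$ (see \cite{AFP}, \cite{ACD}, \cite[Proposition 4.1]{CVG}). Special functions for general $\C$-elliptic operators have recently been used in the theory of structured deformations \cite{DZ}.

\subsection{Free discontinuity problems in fracture mechanics}
The variational theory of brittle fracture \cite{FM} is built on energies of Griffith type,
\begin{equation}\label{eq:Griffith}
\mathcal G(u)=\int_\Omega|e(u)|^2\dd x+\Hn(J_u).
\end{equation}
When $\A$ is the gradient or the symmetric gradient, their analysis rests on the following facts about special functions on the cube $Q=(0,1)^n$.
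\begin{itemize}
\item[(R)] \textit{Piecewise rigidity} \cite{CGP}. If $e(u)=0$ and $\Hn(J_u)<\infty$, then $u=\sum_i p_i\one_{P_i}$ for a Caccioppoli partition $\{P_i\}$ of $Q$ and some $p_i\in\Ker(\A)$.
\item[(K)] \textit{Korn--Poincar\'e inequality} \cite{CCF,CCS}. There are $p\in\Ker(\A)$ and a set $\omega$ with $|\omega|\leq C\Hn(J_u)$ such that $\|u-p\|_{L^2(Q\setminus\omega)}\leq C\|e(u)\|_{L^2(Q)}$.
\end{itemize}
Suppose next that $u_j\to u$ in $L^1$, that $|\A u_j|(Q)$ and $\Hn(J_{u_j})$ are bounded, and that $\{e(u_j)\}$ is equi-integrable. The compactness theorems of Ambrosio \cite{Amb} and of Bellettini, Coscia and Dal Maso \cite{BCD} have two conclusions.
\begin{itemize}
\item[(C)] \textit{Closure.} The limit $u$ is a special function and $e(u_j)\rightharpoonup e(u)$ in $L^1$.
\item[(S)] \textit{Semicontinuity.} $\Hn(J_u)\leq\liminf_j\Hn(J_{u_j})$.
\end{itemize}
The proofs in $\BD$ use, directly or through approximation results, that most lines miss a small crack. Operators admitting a slicing theory form a proper subclass of the $\C$-elliptic ones \cite{AR20}. To our knowledge none of the four statements had been decided outside this subclass.

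\subsection{Flexibility result}
Our main theorem says that the overdetermined system $\E_d^ku=f$ can be solved for \textit{every} datum, once a set of small Hausdorff content $\Hc$ is discarded.

\begin{theorem}\label{thm:flex}
Let $n\geq3$. There exists $k_0=k_0(n)$ such that, for all $k\geq k_0$, the $\C$-elliptic operator $\A=\E_d^k$ has the following property.
\begin{itemize}
\item[(F)] For every $f\in C_c^\infty(\R^n;W)$ and $\e>0$ there are $u\in W^{1,1}(\R^n;V)$, supported in the $\e$-neighbourhood of $\spt f$, and a Borel set $E$ such that
\[
\A u=f\quad\text{a.e. in }\R^n\setminus E,\qquad \Hc(E)<\e,\qquad \|u\|_{L^1}<\e .
\]
\end{itemize}
\end{theorem}

With $|E|$ in place of $\Hc(E)$, statements of this kind go back to Alberti's Lusin theorem for gradients \cite{Alb}. Property (F) is false for the gradient and for the full symmetric gradient on tensors of any rank, as one sees by integrating along the lines that miss $E$. Since a set of small content can be enclosed by a crack of small area, (F) has the following consequences.

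\begin{theorem}\label{thm:fail}
Let $\A$ be a $\C$-elliptic operator satisfying \emph{(F)}, and set
\[
\mathcal N:=\{z\in\SBV(Q;V)\cap L^\infty(Q;V)\ |\ e(z)=0\}.
\]
\begin{itemize}
\item[1)] Every $v\in L^1(Q;V)$ is the $L^1$-limit of maps $z_j\in\mathcal N$ with $\Hn(J_{z_j})\to0$. In particular the $L^1$-relaxation of \eqref{eq:Griffith} vanishes identically.
\item[2)] If $v\notin\Ker(\A)$, these maps violate \emph{(R)} for all large $j$, and they satisfy \emph{(K)} with no uniform constant.
\item[3)] For every $\e>0$ there is a sequence $z_j\in\mathcal N$, bounded in $\BV$ and in $L^\infty$, which converges in $L^1$ to some $z\in\mathcal N$ and satisfies
\[
\sup_j\Hn(J_{z_j})\leq\e,\qquad\Hn(J_z)=+\infty .
\]
In particular \emph{(S)} fails.
\end{itemize}
\end{theorem}

The counterexamples lie in the classical space $\SBV$, so they do not depend on how special functions are defined in $\BV^{\A}$. The phenomenon is also not confined to tensors of high rank: Remark \ref{rmk:divcurl} gives $\C$-elliptic operators with property (F) acting on vector fields when $n\geq4$, and on pairs of vector fields when $n=3$.

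\subsection{Closure result}
In contrast, property (C) needs nothing more than $\C$-ellipticity.

\begin{theorem}\label{thm:closure}
Let $n\geq2$, let $\A$ be $\C$-elliptic and let $\Omega\subset\R^n$ be open and bounded. Let $\{u_j\}$ be bounded in $\BV^{\A}(\Omega)$. Assume that $\{e(u_j)\}$ is equi-integrable and that $\A^su_j$ is concentrated on a Borel set $E_j\subset\Omega$, with $\sup_j\Hn(E_j)<\infty$. Then there is $u\in\SBV^{\A}(\Omega)$ such that, along a subsequence,
\[
u_j\to u\ \text{ in }L^1_{\loc}(\Omega;V),\qquad e(u_j)\rightharpoonup e(u)\ \text{ in }L^1(\Omega;W),\qquad\A^su_j\wt\A^su .
\]
\end{theorem}

\subsection{The role of Theorems \ref{thm:fail} and \ref{thm:closure} in $\BDD$}
Theorem \ref{thm:closure} applies to $\BDD$ for $n\geq3$. Under the natural bounds, jumps cannot produce a Cantor part or an additional elastic strain in the limit, and convex bulk energies are lower semicontinuous.

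Theorem \ref{thm:flex} does not cover $k=1$, since our $k_0$ is large. We do not know whether (R), (K) and (S) hold in $\BDD$ itself. Theorem \ref{thm:fail} shows that they cannot be deduced from properties common to all the $\E_d^k$, such as $\C$-ellipticity and isotropy.

\subsection{Strategy of the proofs}
A constant strain $w$ can be concentrated exactly on thin tubes orthogonal to a two-dimensional plane $X$ when $w$ lies in the image of the symbol $\As[\xi]$ for all $\xi\in X\setminus\{0\}$. For $\C$-elliptic operators this forces $w=0$ \cite{GRV}. We observe that for $\E_d^k$ it holds up to an error $2^{-(k+1)/2}$, for all the elements of a basis whose condition number is only polynomial in $k$.

Subtracting a compatible field, we can then split any strain into two pieces. The first has comparable mass and lives on a set of much smaller content. The second has much smaller mass, but oscillates fast and so has a larger content. Neither mass nor content is contracted, but a suitable geometric mean of the two is. We iterate on both pieces, and stop along a branch when the ratio of mass to content exceeds a threshold. The supports of the stopped pieces form the set $E$. The building blocks are modelled on concentrated Mikado flows \cite{DaSz,MS}. Iterating corrections in a quantity of homogeneity less than one is in the spirit of \cite{Wol}.

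For Theorem \ref{thm:closure} we show that a strain of \textit{bounded} mass, carried by sets of vanishing content, is invisible in the limit. We modify the sequence on such sets so as to minimize its mass. The modified sequence has an almost constant polar at small scales. The projection argument of \cite{ADHR}, which relies on the compactness method of \cite{DR}, then excludes concentration.

\subsection{Organization of the paper}
Section \ref{sct:prel} collects notation and known facts. In Section \ref{sct:symbol} we study the symbol of $\E_d^k$. Theorems \ref{thm:flex}, \ref{thm:fail} and \ref{thm:closure} are proved in Sections \ref{sct:flex}, \ref{sct:fail} and \ref{sct:closure} respectively.

\section{Preliminaries}\label{sct:prel}

\subsection{General notations}
Balls are open, and $2B$ is the ball concentric with $B$ of twice the radius. We write $|E|$ for the Lebesgue measure of $E$ and $N_r(E)$ for its open $r$-neighbourhood. The Hausdorff content is
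\[
\Hc(E):=\inf\Big\{\sum_i r_i^{n-1}\ \Big|\ E\subset\bigcup_iB_{r_i}(x_i)\Big\}.
\]
It is countably subadditive and satisfies $\Hc\leq C\Hn$ and $|E|\leq C\Hc(E)^{n/(n-1)}$. By taking a maximal $r$-separated subset of a bounded set $E$ we also get
\begin{equation}\label{eq:content}
\Hc(E)\leq C\,r^{-1}|N_r(E)| .
\end{equation}
We fix a mollifier $\phi\in C_c^\infty(B_1)$, $\phi\geq0$, $\int\phi=1$, and set $\phi_\ell=\ell^{-n}\phi(\cdot/\ell)$. The complexification of a Euclidean space $V$, with its Hermitian norm, is $V_\C$. Functions on $\T^2=\R^2/\Z^2$ are regarded as periodic functions on $\R^2$. For $\SBV$ and sets of finite perimeter we refer to \cite{AFP}.

\subsection{Maps of bounded $\A$-variation}
Let $V,W$ be Euclidean spaces and $A_1,\dots,A_n\in\mathrm{Lin}(V;W)$. We set
\[
\A u=\sum_{s=1}^nA_s\partial_su,\qquad\As[\xi]=\sum_{s=1}^n\xi_sA_s,
\]
so that $\A(\psi u)=\psi\A u+\As[\nabla\psi]u$ for smooth scalar $\psi$. The operator is \textit{$\C$-elliptic} if $\As[\xi]$ is injective on $V_\C$ for all $\xi\in\C^n\setminus\{0\}$. The space $\BV^{\A}(\Omega)$ consists of the maps $u\in L^1(\Omega;V)$ for which $\A u$ is a finite measure, with norm $\|u\|_{L^1}+|\A u|(\Omega)$.

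\subsection{Poincar\'e inequality and compactness}
We recall the following facts from \cite[Theorems 2.6 and 3.2]{BDG} and \cite[Lemma 2.1]{GR}.

\begin{proposition}\label{prop:known}
Let $n\ge2$ and let $\A$ be $\C$-elliptic. Then $\Ker(\A)$ is a finite dimensional space of polynomials, and
\[
\inf_{p\in\Ker(\A)}\|u-p\|_{L^1(B_r)}\leq Cr|\A u|(B_r)\qquad\text{for all }u\in\BV^{\A}(B_r).
\]
Moreover there is a kernel $\mathcal K$, smooth away from the origin and homogeneous of degree $1-n$, such that $u=\mathcal K*\A u$ for all compactly supported $u\in\BV^{\A}(\R^n)$.
\end{proposition}

Since $\mathcal K\in L^p_{\loc}$ for $1\leq p<\frac n{n-1}$, bounded subsets of $\BV^{\A}(\Omega)$ are precompact in $L^p_{\loc}(\Omega;V)$ for these exponents. Integrating $|\mathcal K|$ over translates of a set $E$ we also obtain, for compactly supported $u$,
\begin{equation}\label{eq:smallset}
\int_E|u|\dd x\leq C|E|^{1/n}|\A u|(\R^n).
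\end{equation}

\section{The symbol of the deviatoric operator}\label{sct:symbol}
We first isolate the algebraic property on which the construction depends.

\begin{definition}
Let $\Lambda\geq1$ and $\delta\geq0$. The operator $\A$ is \textit{$(\Lambda,\delta)$-tubular} if:
\begin{itemize}
\item[(T1)] $|\xi||v|\leq|\As[\xi]v|\leq\Lambda|\xi||v|$ for all $\xi\in\R^n$ and $v\in V_\C$;
\item[(T2)] $m:=\dim W\leq\Lambda$, and $W_\C$ has a basis of unit vectors $w_1,\dots,w_m$ in which the coordinates of every $w$ have modulus at most $\Lambda|w|$;
\item[(T3)] for each $i$ there is a two-dimensional subspace $X_i\subset\R^n$ such that $\dist(w_i,\As[\xi]V_\C)\leq\delta$ for all $\xi\in X_i\setminus\{0\}$.
\end{itemize}
\end{definition}

We endow polynomials in $y$ with the Fischer product, for which the monomials are orthogonal and $|y^\alpha|^2=\alpha!$. We use the following classical facts (see \cite[Chapter 9]{Far}). The product is $O(n)$-invariant, and $\partial_{y_s}$ is the adjoint of multiplication by $y_s$. Harmonic polynomials are orthogonal to the multiples of $|y|^2$. The representation of $O(n)$ on $(\mathbf H_k)_\C$ is irreducible. In the next proof the Fischer norm is written $\|\cdot\|$.

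\begin{proposition}\label{prop:symbol}
Let $n\geq3$ and $k\geq1$. Then $\E_d^k$ is $\C$-elliptic and $(\Lambda,\delta)$-tubular with
\[
\Lambda=(k+2)^n,\qquad\delta=2^{-(k+1)/2}.
\]
\end{proposition}

\begin{proof}
Here $V=\mathbf H_k$, $W=\mathbf H_{k+1}$ and, with $\partial_\xi=\xi\cdot\nabla_y$,
\[
\As[\xi]v=(\xi\cdot y)v-\frac{|y|^2}{n+2k-2}\,\partial_\xi v .
\]
We have $\Delta((\xi\cdot y)v)=2\partial_\xi v$, and $\Delta(|y|^2h)=2(n+2k-2)h$ for $h\in(\mathbf H_{k-1})_\C$. Hence $\As[\xi]v$ is harmonic, and it is the orthogonal projection of $(\xi\cdot y)v$ onto $W_\C$.
\smallskip

\textbf{Step one:} \textit{ellipticity}. Let $\As[\xi]v=0$ with $\xi\in\C^n\setminus\{0\}$. Then $|y|^2$ divides $(\xi\cdot y)v$. For $n\geq3$ the polynomial $|y|^2$ is irreducible over $\C$, so it divides $v$. Being harmonic, $v$ vanishes. Thus $\E_d^k$ is $\C$-elliptic.

For a real unit vector $\xi$ we have $\|(\xi\cdot y)v\|^2=\|v\|^2+\|\partial_\xi v\|^2$. Since $\||y|^2h\|^2=2(n+2k-2)\|h\|^2$ for $h$ as above,
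\[
\|\As[\xi]v\|^2=\|v\|^2+\Big(1-\frac2{n+2k-2}\Big)\|\partial_\xi v\|^2 .
\]
As $\|\partial_\xi v\|^2\leq\sum_s\|\partial_{y_s}v\|^2=k\|v\|^2$, we get $\|v\|\leq\|\As[\xi]v\|\leq\sqrt{k+1}\,\|v\|$. This gives (T1).
\smallskip

\textbf{Step two:} \textit{an almost compatible strain}. Let $w=(y_1+\ii y_2)^{k+1}$, so that
\[
\|w\|^2=\sum_{j=0}^{k+1}\binom{k+1}j^2j!\,(k+1-j)!=2^{k+1}(k+1)!\,.
\]
We claim that $\dist(w,\As[\xi]V_\C)\leq\delta\|w\|$ for every nonzero $\xi\in X:=\mathrm{span}(e_1,e_2)$. Rotations of $X$ multiply $w$ by numbers of modulus one, so we may assume $\xi=e_1$. The adjoint of $\As[e_1]$ is $\partial_{y_1}$. Hence the orthogonal complement of $\As[e_1]V_\C$ in $W_\C$ consists of polynomials independent of $y_1$. The orthogonal projection of $w$ onto the space of all polynomials independent of $y_1$ is $(\ii y_2)^{k+1}$, whose squared norm is $(k+1)!$. The claim follows.
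\smallskip

\textbf{Step three:} \textit{choice of the basis}. Clearly $m=\dim W\leq\Lambda$. Let $w_0=w/\|w\|$. By irreducibility and Schur's lemma, for the Haar probability measure on $O(n)$,
\begin{equation}\label{eq:frame}
h=m\int_{O(n)}\langle h,gw_0\rangle\,gw_0\dd g\qquad\text{for all }h\in W_\C .
\end{equation}
Choose $w_i=g_iw_0$, $i=1,\dots,m$, so as to maximize $|\det(w_1,\dots,w_m)|$. These vectors form a basis, and by Cramer's rule every $gw_0$ has coordinates of modulus at most $1$. By \eqref{eq:frame} the coordinates of $h$ have modulus at most $m\|h\|$, which is (T2). Step two and isotropy give (T3) with $X_i=g_iX$.
\end{proof}

\section{Proof of Flexibility Theorem \ref{thm:flex}}\label{sct:flex}
This section is devoted to the following criterion.

\begin{theorem}\label{thm:criterion}
There is $c_n>0$ such that every $(\Lambda,\delta)$-tubular operator on $\R^n$ with $\delta\leq c_n\Lambda^{-108}$ satisfies \emph{(F)}.
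\end{theorem}

Throughout the section $\A$ is $(\Lambda,\delta)$-tubular, and $C$ denotes constants that depend only on $n$. We fix $\rho\in(0,\frac14)$, to be chosen later, and we assume
\begin{equation}\label{eq:param}
\delta\leq\rho^3,\qquad\kappa:=\rho^2 .
\end{equation}
For functions on $\R^n$ or on $\T^2$ we use the norms
\[
\|F\|_{(r)}:=\|F\|_{L^2}+r\|\nabla F\|_{L^2}.
\]
Let $\pi_i:\R^n\to\R^2$ be the orthogonal projection onto $X_i$, written in an orthonormal basis of $X_i$.

\subsection{Concentration on tubes}
Fix $\theta_0\geq0$ smooth, supported in the unit disc of $\R^2$, with integral $1$. Let $\theta$ be the $\Z^2$-periodization of $\kappa^{-2}\theta_0(\cdot/\kappa)$. Then
\begin{equation}\label{eq:theta}
\hat\theta(0)=1,\qquad|\hat\theta(q)|\leq1\ \text{ for }q\in\Z^2,\qquad\|\theta\|_{(\kappa)}\leq C\kappa^{-1}.
\end{equation}

\begin{lemma}\label{lem:profiles}
For each $i$ there are $U_i\in C^\infty(\T^2;V_\C)$ and $R_i\in C^\infty(\T^2;W_\C)$ such that
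\[
\A(U_i\circ\pi_i)=\big((1-\theta)w_i+R_i\big)\circ\pi_i,\qquad\|U_i\|_{(\kappa)}\leq C\rho^{-1/2},\qquad\|R_i\|_{(\kappa)}\leq C\rho .
\]
\end{lemma}

\begin{proof}
For $q\in\Z^2\setminus\{0\}$ let $\xi_q=\pi_i^tq\in X_i$. Let $v_q\in V_\C$ be such that $\As[\xi_q]v_q$ is the orthogonal projection of $w_i$ onto $\As[\xi_q]V_\C$. By (T1) and (T3), $|v_q|\leq|q|^{-1}$ and $|w_i-\As[\xi_q]v_q|\leq\delta$. The identity holds for
\[
U_i(y):=-\sum_{q\neq0}\frac{\hat\theta(q)}{2\pi\ii}\,v_q\,e^{2\pi\ii q\cdot y},\qquad
R_i(y):=\sum_{q\neq0}\hat\theta(q)\big(w_i-\As[\xi_q]v_q\big)e^{2\pi\ii q\cdot y}.
\]
Parseval's identity, \eqref{eq:param} and \eqref{eq:theta} give $\|R_i\|_{(\kappa)}\leq\delta\|\theta\|_{(\kappa)}\leq C\rho$ and $\kappa\|\nabla U_i\|_{L^2}\leq\kappa\|\theta\|_{L^2}\leq C$. Finally
\[
\|U_i\|_{L^2}^2\leq\sum_{0<|q|\leq1/\kappa}|q|^{-2}+\kappa^2\|\theta\|_{L^2}^2\leq C\log(1/\kappa)\leq C\rho^{-1}.\qedhere
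\]
\end{proof}

We shall multiply these profiles by slowly varying amplitudes.

\begin{lemma}\label{lem:product}
Let $b\in L^2(\R^n;\C)$, let $G$ be a smooth map on $\T^2$ with values in a Hermitian space, and let $\ell>0$. Then
\[
\big\|(b*\phi_\ell)\,G(\pi_i\,\cdot/\ell)\big\|_{(\kappa\ell)}\leq C\|b\|_{L^2}\|G\|_{(\kappa)} .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and by periodicity, for all $x,x'\in\R^n$,
\[
|b*\phi_\ell|^2(x)+\ell^2|\nabla(b*\phi_\ell)|^2(x)\leq\frac C{\ell^{n}}\int_{B_\ell(x)}|b|^2,\qquad
\int_{B_\ell(x')}|G(\pi_i\,\cdot/\ell)|^2\leq C\ell^n\|G\|^2_{L^2}.
\]
The second bound holds for $\nabla G$ as well. The claim follows from the Leibniz rule and Fubini's theorem.
\end{proof}

\subsection{Splitting of a strain}
We keep track of three quantities: a length scale $r$, a mass $M$ and an area $S$.

\begin{definition}
Let $r,M,S>0$. A field $f\in C_c^\infty(\R^n;W_\C)$ is an \textit{$(r,M,S)$-packet} if
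\[
|N_r(\spt f)|\leq rS,\qquad\|f\|_{(r)}\sqrt{rS}\leq M .
\]
\end{definition}

By the Cauchy--Schwarz inequality and \eqref{eq:content}, such a packet satisfies
\begin{equation}\label{eq:packet}
\|f\|_{L^1}\leq M,\qquad\Hc(\spt f)\leq CS .
\end{equation}

\begin{proposition}\label{prop:split}
There is $C_0=C_0(n)\geq1$ such that the following holds with $K:=C_0\Lambda^4$. Every $(r,M,S)$-packet $f$ can be written as
\[
f=\A u+g+h,
\]
where $u,g,h$ are smooth and compactly supported in $N_{\rho r}(\spt f)$, and
\begin{itemize}
\item[1)] $g$ is a $(\rho^3r,\ KM,\ K\rho S)$-packet;
\item[2)] $h$ is a $(\rho^3r,\ K\rho^{1/2}M,\ \rho^{-3}S)$-packet;
\item[3)] $\|u\|_{L^1}+\rho^3r\|\nabla u\|_{L^1}\leq K\rho^{1/2}rM$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $\ell=\rho r$ and $r'=\kappa\ell=\rho^3r$. Write $f=\sum_if_iw_i$, so that $\|f_i\|_{(r)}\leq\Lambda\|f\|_{(r)}$ by (T2), and put $a_i=f_i*\phi_\ell$. In the following formulas the profiles $U_i$, $R_i$ and $\theta$ in the $i$-th term are evaluated at $\pi_ix/\ell$. We define
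\[
u:=\ell\sum_{i=1}^ma_iU_i,\qquad g:=\sum_{i=1}^ma_i\theta\,w_i,\qquad
h:=f-f*\phi_\ell-\sum_{i=1}^ma_iR_i-\ell\sum_{i=1}^m\sum_{s=1}^n(\partial_sf_i*\phi_\ell)\,A_sU_i .
\]
Lemma \ref{lem:profiles} and the Leibniz rule give $f=\A u+g+h$. The supports are as claimed.
\smallskip

\textbf{Step one:} \textit{norms}. We have $\|f-f*\phi_\ell\|_{(r')}\leq(\ell+2r')\|\nabla f\|_{L^2}\leq3\rho\|f\|_{(r)}$. We apply Lemma \ref{lem:product} to all the other terms, and recall that $m\leq\Lambda$ and $|A_sv|\leq\Lambda|v|$. By \eqref{eq:theta} and Lemma \ref{lem:profiles},
\begin{equation}\label{eq:norms}
\|g\|_{(r')}\leq C\Lambda^2\kappa^{-1}\|f\|_{(r)},\qquad
\|h\|_{(r')}\leq C\Lambda^3\rho^{1/2}\|f\|_{(r)},\qquad
\|u\|_{(r')}\leq C\Lambda^2\rho^{1/2}r\|f\|_{(r)} .
\end{equation}

\textbf{Step two:} \textit{the fields $h$ and $u$}. Both $N_{r'}(\spt h)$ and $\spt u$ lie in $N_r(\spt f)$, whose measure is at most $rS=r'\rho^{-3}S$. Thus 2) and 3) follow from \eqref{eq:norms} if $C_0$ is large.
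\smallskip

\textbf{Step three:} \textit{the field $g$}. The set $N_{r'}(\spt g)$ is contained in $N_{2\ell}(\spt f)\cap\bigcup_iT_i$, where
\[
T_i:=\{x\ |\ \dist(\pi_ix/\ell,\Z^2)<2\kappa\}.
\]
Each $T_i$ fills at most a fraction $C\kappa^2$ of any ball of radius $\ell$. Averaging over the centres of these balls,
\[
|N_{r'}(\spt g)|\leq C\Lambda\kappa^2|N_{3\ell}(\spt f)|\leq K\kappa^2rS=r'\,K\rho S .
\]
Moreover, by \eqref{eq:norms},
\[
\|g\|_{(r')}\sqrt{K\kappa^2rS}\leq C\Lambda^2\sqrt K\,M\leq KM
\]
if $C_0$ is large. This proves 1).
\end{proof}

\subsection{The iteration}
\begin{proof}[Proof of Theorem \ref{thm:criterion}]
We choose $\rho:=(4K)^{-9}$. Then \eqref{eq:param} is the hypothesis of the theorem, with $c_n=(4C_0)^{-27}$. We define the \textit{cost} of an $(r,M,S)$-packet as
\[
\gamma:=M^{8/9}S^{1/9}.
\]
The costs of the packets $g$ and $h$ in Proposition \ref{prop:split} are
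\begin{equation}\label{eq:contraction}
K\rho^{1/9}\gamma=\frac\gamma4\qquad\text{and}\qquad K^{8/9}\rho^{4/9-3/9}\gamma\leq\frac\gamma4 .
\end{equation}

\textbf{Step one:} \textit{the tree of packets}. Let $f\in C_c^\infty(\R^n;W)$, $f\neq0$, and let $r_0\in(0,1)$, $T>0$. Then $f$ is an $(r_0,M_0,S_0)$-packet with
\[
M_0=\|f\|_{(1)}|N_1(\spt f)|^{1/2},\qquad S_0=|N_1(\spt f)|/r_0 .
\]
Its cost $\gamma_0$ does not depend on $T$, and $M_0$ depends on neither $T$ nor $r_0$.

Call a packet \textit{active} if $M\leq TS$, and \textit{frozen} otherwise. Generation $0$ consists of $f$. To each active packet $P$ of generation $j$ we apply Proposition \ref{prop:split}. This gives a corrector $u_P$ and two packets of generation $j+1$. Frozen packets have no descendants.

We denote by $f_P,M_P,S_P,\gamma_P$ the data of the packet $P$. Generation $j$ has scale $\rho^{3j}r_0$, total mass at most $(2K)^jM_0$ and, by \eqref{eq:contraction}, total cost at most $2^{-j}\gamma_0$. An active packet satisfies $M_P\leq T^{1/9}\gamma_P$, while a frozen one satisfies $S_P\leq T^{-8/9}\gamma_P$. Therefore
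\begin{equation}\label{eq:sums}
\sum_{P\text{ active}}M_P\leq2T^{1/9}\gamma_0,\qquad\sum_{P\text{ frozen}}S_P\leq2T^{-8/9}\gamma_0 .
\end{equation}

\textbf{Step two:} \textit{passage to the limit}. Set
\[
u:=\sum_{P\text{ active}}u_P,\qquad E:=\bigcup_{P\text{ frozen}}\spt f_P .
\]
Since $K\rho^{1/2}\leq1$, assertion 3) of Proposition \ref{prop:split} and \eqref{eq:sums} give
\[
\sum_P\|\nabla u_P\|_{L^1}\leq2\rho^{-3}T^{1/9}\gamma_0,\qquad
\sum_P\|u_P\|_{L^1}\leq r_0M_0\sum_{j\geq0}(2K\rho^3)^j\leq2r_0M_0 .
\]
Thus the series converges in $W^{1,1}$. Its sum is supported within distance $\sum_j\rho^{3j+1}r_0<r_0$ from $\spt f$.

Let $u^j$ be the sum of the correctors of the generations before $j$. Outside $E$, the field $f-\A u^j$ equals the sum of the active packets of generation $j$. By \eqref{eq:packet} and \eqref{eq:sums} this sum tends to $0$ in $L^1$. Hence $\A u=f$ a.e. in $\R^n\setminus E$. The same two formulas give $\Hc(E)\leq CT^{-8/9}\gamma_0$.

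Given $\e$, we first choose $r_0<\e$ with $2r_0M_0<\e$, and then $T$ so large that $\Hc(E)<\e$. Since $\A$ and $f$ are real, the real part of $u$ satisfies (F).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
For large $k$ we have $2^{-(k+1)/2}\leq c_n(k+2)^{-108n}$. The conclusion follows from Proposition \ref{prop:symbol} and Theorem \ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rmk:divcurl}
Let $\A_0=(\mathrm{div},\mathrm{curl})$, with symbol $\As_0[\xi]v=(\xi\cdot v,\xi\wedge v)\in\R\oplus\bigwedge^2\R^n$. Then $|\As_0[\xi]v|=|\xi||v|$. The image of $\As_0[\xi]$ contains $(1,0)$ for all $\xi\neq0$, and it contains $(0,e_s\wedge e_t)$ for all nonzero $\xi\in\mathrm{span}(e_s,e_t)$. So $\A_0$ is tubular with $\delta=0$. For $n=3$ we replace $\A_0$ by the direct sum of two copies of it. Then, for every $n\geq3$, we have $\dim W\geq n+\dim V-1$.

Multiplication of polynomials in one variable therefore defines a $\C$-elliptic operator $\mathcal B$ from $V$ to $W$. Failure of $\C$-ellipticity is an algebraic condition on the coefficients, so $\mathcal B+t\A_0$ is $\C$-elliptic for all but finitely many $t$. Hence, for small $\sigma\neq0$, the operator $2(\A_0+\sigma\mathcal B)$ is $\C$-elliptic and $(\dim W,C|\sigma|)$-tubular. By Theorem \ref{thm:criterion} it satisfies (F).
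\end{remark}

\section{Proof of Theorem \ref{thm:fail}}\label{sct:fail}
We turn exceptional sets into cracks as follows. Let $w\in W^{1,1}_{\loc}(\R^n;V)$, and let $\omega$ be a set of locally finite perimeter containing $\{|w|>t\}$. Outside $\omega$ the map $w$ agrees with its truncation at level $t$. By \cite[Theorem 3.84]{AFP}, the map $z:=w\one_{\R^n\setminus\omega}$ satisfies
\begin{equation}\label{eq:cut}
z\in\SBV_{\loc}\cap L^\infty,\qquad e(z)=\A w\,\one_{\R^n\setminus\omega},\qquad\Hn(J_z\setminus\partial^*\omega)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
\textbf{Step one:} \textit{proof of 1)}. By density we may assume $v\in C_c^\infty(\R^n;V)$. Let $u$ and $E$ be given by (F) for $f=\A v$, and set $w=v-u\in W^{1,1}(\R^n;V)$. Cover $E$ by balls with $\sum_ir_i^{n-1}<\e$. By the coarea formula there is $t>0$ such that $\{|w|>t\}$ has perimeter less than $\e$. Let $\omega$ be the union of this set and of the balls. It has finite measure and perimeter at most $C\e$, so $|\omega|\leq C\e^{n/(n-1)}$. By \eqref{eq:cut}, the restriction of $z=w\one_{\R^n\setminus\omega}$ to $Q$ lies in $\mathcal N$, and
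\[
\Hn(J_z)\leq C\e,\qquad\|z-v\|_{L^1}\leq\e+\|v\|_{L^\infty}|\omega| .
\]

\textbf{Step two:} \textit{proof of 2)}. The space $\Ker(\A)$ is finite dimensional, hence closed under convergence in measure. As $z_j\to v\notin\Ker(\A)$, there is $c>0$ such that, for large $j$,
\begin{equation}\label{eq:far}
|\{x\in Q\ |\ z_j(x)\neq p(x)\}|\geq c\qquad\text{for all }p\in\Ker(\A).
\end{equation}
Since $e(z_j)=0$ and $\Hn(J_{z_j})\to0$, this contradicts (K).

To treat (R) we first note that the zero set of a nonzero $p\in\Ker(\A)$ is $\Hn$-negligible. Indeed, at each zero $x$ there is a derivative $\tilde p=\partial^\alpha p\in\Ker(\A)$ with $\tilde p(x)=0$ and $\nabla\tilde p(x)\neq0$. By ellipticity $\nabla\tilde p(x)$ has rank at least two. So the zero set is covered by countably many submanifolds of codimension two.

Suppose now that $z_j=\sum_ip_i\one_{P_i}$ as in (R). After merging pieces we may assume that the $p_i$ are distinct. The previous remark and the structure of Caccioppoli partitions \cite[Theorem 4.17]{AFP} give
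\[
\sum_i\Hn(Q\cap\partial^*P_i)\leq2\Hn(J_{z_j}).
\]
By the relative isoperimetric inequality, the pieces other than a largest one have total measure at most $C\Hn(J_{z_j})^{n/(n-1)}$. For large $j$ this contradicts \eqref{eq:far}.
\smallskip

\textbf{Step three:} \textit{a transition layer with a small crack}. Fix a unit vector $a\in V$ and $\sigma\in(0,1)$. Let $\chi$ be smooth with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. Let $\psi\in C_c^\infty(\R^{n-1})$ have integer translates summing to $1$. We apply (F), with $\sigma$ in place of $\e$, to
\[
f(x)=\psi(x')\chi'(x_n)\As[e_n]a,\qquad x=(x',x_n).
\]
We may assume $E\subset\{|x_n|\leq2\}$. With $\Gamma=\Z^{n-1}\times\{0\}$, the map
\[
w(x):=\chi(x_n)a-\sum_{q\in\Gamma}u(x-q)
\]
is $\Gamma$-periodic, lies in $W^{1,1}_{\loc}$, and solves $\A w=0$ a.e. outside $E+\Gamma$.

Cover $E$ by balls that meet it, with $\sum_ir_i^{n-1}<\sigma$. By the coarea formula we can choose $t>1$ so that $\{|w|>t\}$ has perimeter less than $\sigma$ in the period cell $[0,1)^{n-1}\times\R$. Let $\omega$ be the union of this set and of all the $\Gamma$-translates of the balls. By \eqref{eq:cut}, $Z_\sigma:=w\one_{\R^n\setminus\omega}$ is a $\Gamma$-periodic map in $\SBV_{\loc}\cap L^\infty$ with
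\[
e(Z_\sigma)=0,\qquad Z_\sigma=a\one_{\{x_n>0\}}\ \text{ for }|x_n|>4,
\]
and its jump set has measure at most $C\sigma$ per period. Let $L_\sigma\geq1$ bound both $\|Z_\sigma\|_{L^\infty}$ and the total variation of $DZ_\sigma$ per period.
\smallskip

\textbf{Step four:} \textit{proof of 3)}. For $j\in\mathbb N$ and $s\in(0,1)$ consider the map $Z_\sigma(j(x-se_n))$ on $Q$. Its jump set has measure at most $C\sigma$, and its supremum and total variation are at most $L_\sigma$. As $j\to\infty$ it converges in $L^1$ to $a\one_{\{x_n>s\}}$. Choose $\sigma_i$ with $C\sum_i\sigma_i\leq\e$ and set
\[
z_j(x):=\sum_{i=1}^j\frac{2^{-i}}{L_{\sigma_i}}\,Z_{\sigma_i}\big(j(x-2^{-i}e_n)\big),\qquad
z:=\sum_{i=1}^\infty\frac{2^{-i}}{L_{\sigma_i}}\,a\one_{\{x_n>2^{-i}\}} .
\]
Then $z_j,z\in\mathcal N$, $\Hn(J_{z_j})\leq\e$, $\|z_j\|_{L^\infty}\leq1$, $|Dz_j|(Q)\leq1$ and $z_j\to z$ in $L^1$. The set $J_z$ contains all the sections $Q\cap\{x_n=2^{-i}\}$.
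\end{proof}

\section{Proof of Closure Theorem \ref{thm:closure}}\label{sct:closure}
In this section $n\geq2$, $\A$ is any $\C$-elliptic operator, and constants may depend on $\A$. If $\tau$ is a Radon measure, then $\liminf_{r\to0}r^{-n}\tau(B_r(x))>0$ for $\tau$-a.e. $x$. At such points there are radii $r_i\to0$ with
\begin{equation}\label{eq:doubling}
\tau(B_{4r_i}(x))\leq C\tau(B_{r_i}(x)).
\end{equation}

\subsection{Maps with almost constant polar}
The first lemma is a sequential form of the projection argument in \cite{ADHR}. Its algebraic step is related to the plane wave rigidity of \cite{CVG,AR26}.

\begin{lemma}\label{lem:projection}
Let $P\in W$ be a unit vector. Let $z_j\in C^\infty(B_2;V)$ satisfy
\[
\sup_j\int_{B_2}|\A z_j|\dd x<\infty,\qquad\int_{B_2}\big(|\A z_j|-P\cdot\A z_j\big)\dd x\to0 .
\]
If $F_j\subset B_1$ are Borel sets with $\Hc(F_j)\to0$, then $\int_{F_j}|\A z_j|\dd x\to0$.
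\end{lemma}

\begin{proof}
\textbf{Step one:} \textit{choice of a direction}. The classes $[\xi\otimes v]$ with $\As[\xi]v\in\C P$ form an algebraic subset of the projective space over $\C^n\otimes V_\C$. By $\C$-ellipticity, the linear form induced by $\xi\otimes v\mapsto P\cdot\As[\xi]v$ has no zero on this set. A projective variety of positive dimension meets every hyperplane, so the set is finite. Thus the real $\xi$ with $P\in\As[\xi]V$ lie on finitely many lines. After a rotation we may assume that none of these lines is contained in $\R^{n-1}\times\{0\}$.

For $\xi\in\R^{n-1}\setminus\{0\}$ let $\Pi(\xi)$ be the orthogonal projection onto $(\As[(\xi,0)]V)^\perp$. Then
\[
b(\xi):=\frac{\Pi(\xi)P}{|\Pi(\xi)P|^2}
\]
is smooth, homogeneous of degree zero, and satisfies $b\cdot P=1$. By the Mihlin theorem, the operator $\mathcal T$ given by $\widehat{\mathcal TR}=-b\cdot\hat R$ is of weak type $(1,1)$ and is bounded on $L^p(\R^{n-1})$ for $1<p<\infty$.
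\smallskip

\textbf{Step two:} \textit{equi-integrability of the projections}. Fix $1<p<\frac n{n-1}$. After subtracting elements of $\Ker(\A)$, the maps $z_j$ are bounded in $L^p_{\loc}(B_2;V)$. Let $\psi\in C_c^\infty(B_2;[0,1])$ equal $1$ on $B_1$, and define on $\R^{n-1}$
\[
\mu_j:=\int\psi|\A z_j|\dd x_n,\qquad R_j:=\int\psi\big(\A z_j-P|\A z_j|\big)\dd x_n,\qquad R_j':=\int\As[\nabla\psi]z_j\dd x_n .
\]
Since $\big|w-P|w|\big|^2=2|w|(|w|-P\cdot w)$, we have $R_j\to0$ in $L^1$. The sequence $R'_j$ is bounded in $L^p$. The Fourier transform of
\[
P\mu_j+R_j+R_j'=\int\A(\psi z_j)\dd x_n
\]
at $\xi$ lies in $\As[(\xi,0)]V_\C$. Multiplying it by $b(\xi)$ we obtain $\mu_j=\mathcal TR_j+\mathcal TR'_j$.

We conclude as in \cite{DR}. The functions $\mathcal TR_j$ tend to $0$ in measure and in distributions. Since $\mu_j\geq0$, their negative parts are dominated by $|\mathcal TR'_j|$, which is bounded in $L^p$. Hence the negative parts tend to $0$ in $L^1_{\loc}$, and then so does $\mathcal TR_j$. It follows that $\{\mu_j\}$ is equi-integrable. The projection of $F_j$ onto $\R^{n-1}$ lies in an open set $G_j$ with $\mathcal L^{n-1}(G_j)\to0$. Therefore $\int_{F_j}|\A z_j|\dd x\leq\int_{G_j}\mu_j\dd x'\to0$.
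\end{proof}

\subsection{Almost minimizers}
We measure the distance of $v$ from being a minimizer in an open set $U$ by
\[
D(v,U):=\sup_{\varphi\in C_c^\infty(U;V)}\int_U\big(|\A v|-|\A(v+\varphi)|\big)\dd x\ \geq0 .
\]

\begin{lemma}\label{lem:minimizers}
For every $\e>0$ there is $\eta\in(0,1)$ with the following property. Let $B$ be a ball of radius $r$, let $v\in C^\infty(\R^n;V)$, and let $F\subset B$ be a Borel set with $\Hc(F)\leq\eta r^{n-1}$. Then
\[
\int_F|\A v|\dd x\leq\e\int_{2B}|\A v|\dd x+\eta^{-1}D(v,2B).
\]
\end{lemma}

\begin{proof}
By scaling let $B=B_1$. If the claim fails, there are $v_j$ and $F_j\subset B_1$ with
\[
\int_{B_2}|\A v_j|\dd x=1,\qquad\int_{F_j}|\A v_j|\dd x\geq\e,\qquad D(v_j,B_2)\to0,\qquad\Hc(F_j)\to0 .
\]
We subtract elements of $\Ker(\A)$ and pass to a subsequence. Then $v_j\to v$ in $L^1_{\loc}(B_2;V)$, and
\[
|\A v_j|\Ln\wt\tau,\qquad|\A v_j|\Ln\restr F_j\wt\lambda\qquad\text{in }B_2,
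\]
where $0\neq\lambda\leq\tau$ and $|\A v|\leq\tau$.

Let $\psi\in C_c^\infty(B_2;[0,1])$ and let $\sigma>0$ be small. Testing $D(v_j,B_2)$ with $\varphi=\psi(v*\phi_\sigma-v_j)$ gives
\[
\int\psi|\A v_j|\dd x\leq\int\psi\,(|\A v|*\phi_\sigma)\dd x+C\int|\nabla\psi||v*\phi_\sigma-v_j|\dd x+D(v_j,B_2).
\]
Letting $j\to\infty$ and then $\sigma\to0$, we find $\tau=|\A v|$.

Choose a point $x$ at which \eqref{eq:doubling} holds, $\lim_{r\to0}\lambda(B_r(x))/\tau(B_r(x))>0$, and the polar $\frac{\mathrm d\A v}{\mathrm d\tau}$ has a Lebesgue value $P$ with $|P|=1$. Then there is $c>0$ such that, for large $i$ and with all balls centred at $x$,
\begin{align*}
\limsup_j\int_{B_{2r_i}}|\A v_j|&\leq\tau(B_{4r_i})\leq C\tau(B_{r_i}),\\
\limsup_j\int_{B_{2r_i}}\big(|\A v_j|-P\cdot\A v_j\big)&\leq\int_{B_{4r_i}}\Big(1-P\cdot\frac{\mathrm d\A v}{\mathrm d\tau}\Big)\dd\tau=o\big(\tau(B_{r_i})\big),\\
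\liminf_j\int_{F_j\cap B_{r_i}}|\A v_j|&\geq\lambda(B_{r_i})\geq c\,\tau(B_{r_i}).
\end{align*}
Take $j=j(i)$ so large that these bounds hold up to an error $\tau(B_{r_i})/i$, and that $\Hc(F_j)\leq r_i^{n-1}/i$. The maps $y\mapsto r_i^{n-1}v_{j(i)}(x+r_iy)/\tau(B_{r_i})$ then contradict Lemma \ref{lem:projection}.
\end{proof}

\subsection{Sets of vanishing content}
To apply Lemma \ref{lem:minimizers} we need a covering by balls in which a given set is sparse.

\begin{lemma}\label{lem:cover}
Let $\eta\in(0,1)$ and $\Hc(F)<h$. Then $F$ is covered by countably many balls $B^l$, of radii $r_l$, such that
\[
\Hc(F\cap B^l)\leq\eta r_l^{n-1},\qquad\Hc\Big(\bigcup_l2B^l\Big)\leq Ch/\eta .
\]
Moreover $\{2B^l\}$ is the union of $N=N(n)$ families of pairwise disjoint balls.
\end{lemma}

\begin{proof}
Cover $F$ by balls $B_{s_i}(y_i)$ with $\sum_is_i^{n-1}<h$, and let $\nu=\sum_is_i^{n-1}\delta_{y_i}$. Call a ball $B_s(y)$ \textit{heavy} if $\nu(B_s(y))\geq\eta(s/3)^{n-1}$. Heavy balls have bounded radii, and each $B_{s_i}(y_i)$ is heavy. The function
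\[
d(x):=\sup\big\{s-\tfrac1{10}|x-y|\ \big|\ B_s(y)\text{ heavy}\big\}
\]
is $\frac1{10}$-Lipschitz. The set $O=\{d>0\}$ contains $F$ and is the union of the balls $B_{10s}(y)$ with $B_s(y)$ heavy. Vitali's covering lemma gives $\Hc(O)\leq Ch/\eta$.

Let $x\in O$ and $r=d(x)$. Then $B_{2r}(x)\subset O$, and $B_{3r}(x)$ is not heavy. If $B_{s_i}(y_i)$ meets $B_r(x)$, then $r\geq s_i-(s_i+r)/10$, and so $y_i\in B_{3r}(x)$. Hence
\[
\Hc(F\cap B_r(x))\leq\nu(B_{3r}(x))\leq\eta r^{n-1}.
\]
Take a maximal disjoint family of balls $B_{d(x_l)/4}(x_l)$ with $x_l\in O$, and set $B^l=B_{d(x_l)}(x_l)$. By the Lipschitz bound, the balls $B^l$ cover $O$, and any two intersecting balls $2B^l$, $2B^{l'}$ have comparable radii. So each $2B^l$ meets a bounded number of the others, and a greedy colouring gives the $N$ families.
\end{proof}

\begin{proposition}\label{prop:invisible}
Let $u_j\to u$ in $L^1_{\loc}(\Omega;V)$ with $\sup_j|\A u_j|(\Omega)<\infty$. Let $E_j\subset\Omega$ be Borel sets with $\Hc(E_j)\to0$. Then
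\[
|\A u|(\Omega)\leq\liminf_j|\A u_j|(\Omega\setminus E_j).
\]
\end{proposition}

\begin{proof}
We may assume that the lower limit is a limit, which we call $L$. It suffices to show that $|\A u|(U)\leq L$ for every open set $U\Subset\Omega$.
\smallskip

\textbf{Step one:} \textit{regularization}. Cover $E_j$ by balls with $\sum_ir_i^{n-1}\leq\Hc(E_j)+1/j$. Finitely many of them cover $E_j$ up to a set of $|\A u_j|$-measure less than $1/j$. Let $\tilde E_j$ be the union of their doubles. Let $\psi\in C_c^\infty(\Omega)$ equal $1$ near $\overline U$, and set $\tilde u_j=(\psi u_j)*\phi_{\sigma_j}$, where $\sigma_j\to0$ is smaller than the radii of the selected balls. Then $\tilde u_j\to\psi u$ in $L^1$, the norms $\|\A\tilde u_j\|_{L^1}$ are bounded, and
\[
\Hc(\tilde E_j)\to0,\qquad\limsup_j\int_{U\setminus\tilde E_j}|\A\tilde u_j|\dd x\leq L .
\]

\textbf{Step two:} \textit{a sequence of least mass}. For $h>0$ define
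\[
m_j(h):=\inf\big\{\|\A v\|_{L^1}\ \big|\ v\in C_c^\infty(\R^n;V),\ \Hc(\{v\neq\tilde u_j\})\leq h\big\},\qquad m_*:=\sup_{h>0}\liminf_jm_j(h)<\infty .
\]
There are indices $j(i)\to\infty$ and maps $v_i\in C_c^\infty(\R^n;V)$ with
\[
\Hc(\{v_i\neq\tilde u_{j(i)}\})\leq1/i,\qquad\|\A v_i\|_{L^1}\leq m_*+1/i .
\]
Since each $m_j$ is nonincreasing,
\begin{equation}\label{eq:least}
\liminf_im_{j(i)}(h_i)\geq m_*\qquad\text{whenever }h_i\to0 .
\end{equation}
Let $F_i:=\tilde E_{j(i)}\cup\{v_i\neq\tilde u_{j(i)}\}$, so that $\Hc(F_i)\to0$. Applying \eqref{eq:smallset} to $v_i-\tilde u_{j(i)}$ we see that $v_i\to\psi u$ in $L^1$.
\smallskip

\textbf{Step three:} \textit{absence of concentration}. Fix $\e>0$ and let $\eta$ be given by Lemma \ref{lem:minimizers}. Cover $F_i$ by balls $B^l$ as in Lemma \ref{lem:cover}, with $h=\Hc(F_i)+1/i$. Then
\[
\int_{F_i}|\A v_i|\dd x\leq\e N\|\A v_i\|_{L^1}+\eta^{-1}\sum_lD(v_i,2B^l).
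\]
We can perturb $v_i$ simultaneously in finitely many balls $2B^l$ of one disjoint family. The resulting map differs from $\tilde u_{j(i)}$ on a set of content at most $h_i:=1/i+Ch/\eta$, and $h_i\to0$. Hence
\[
\sum_lD(v_i,2B^l)\leq N\big(\|\A v_i\|_{L^1}-m_{j(i)}(h_i)\big),
\]
and the right-hand side tends to $0$ by \eqref{eq:least}. As $\e$ is arbitrary, $\int_{F_i}|\A v_i|\dd x\to0$. Since $\A v_i=\A\tilde u_{j(i)}$ a.e. outside $F_i$, we conclude that
\[
|\A u|(U)\leq\liminf_i\int_U|\A v_i|\dd x=\liminf_i\int_{U\setminus F_i}|\A\tilde u_{j(i)}|\dd x\leq L.\qedhere
\]
\end{proof}

\begin{remark}
By Proposition \ref{prop:invisible}, a sequence as in assertion 1) of Theorem \ref{thm:fail} is unbounded in $\BV^{\A}(Q)$ whenever $v\notin\Ker(\A)$. This is why the two theorems are compatible.
\end{remark}

\subsection{Blow-up argument}
\begin{proof}[Proof of Theorem \ref{thm:closure}]
Along a subsequence, $u_j\to u\in\BV^{\A}(\Omega)$ in $L^1_{\loc}$.
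\smallskip

\textbf{Step one:} \textit{the diffuse part of $\A u$}. Along a further subsequence,
\[
|\A u_j|\wt\tau,\qquad\Hn\restr E_j\wt\nu,\qquad|e(u_j)|\rightharpoonup g\ \text{ in }L^1(\Omega).
\]
The set $\Sigma:=\{x\in\Omega\ |\ \limsup_{r\to0}r^{1-n}\nu(B_r(x))>0\}$ is $\sigma$-finite for $\Hn$, by \cite[Theorem 2.56]{AFP}. We claim that
\begin{equation}\label{eq:diffuse}
|\A u|\restr(\Omega\setminus\Sigma)\leq g\Ln .
\end{equation}

Both $|\A u|$ and $g\Ln$ are bounded by $\tau$, so we can write $\A u=\alpha\tau$ and $g\Ln=\beta\tau$. Let $x\notin\Sigma$ be a Lebesgue point of $\alpha$ and $\beta$ with respect to $\tau$, at which \eqref{eq:doubling} holds. It suffices to show that $|\alpha(x)|\leq\beta(x)$.

Along a subsequence, the measures $\tau(x+r_i\,\cdot)/\tau(B_{r_i}(x))$ converge weakly$^*$ in $B_3$ to some $\tau_\infty$ with $\tau_\infty(\overline{B_1})\geq1$. Set
\[
z_i(y):=\frac{r_i^{n-1}u_{j(i)}(x+r_iy)}{\tau(B_{r_i}(x))},\qquad G_i:=B_3\cap\frac{E_{j(i)}-x}{r_i}.
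\]
We have $\nu(B_{4r_i}(x))=o(r_i^{n-1})$. Thus, if $j(i)$ grows fast enough, $|\A z_i|(B_3)$ is bounded and
\[
\Hn(G_i)\to0,\qquad\A z_i\wt\alpha(x)\tau_\infty,\qquad|\A z_i|\restr(B_3\setminus G_i)\wt\beta(x)\tau_\infty\quad\text{in }B_3 .
\]
After subtracting elements of $\Ker(\A)$, a subsequence of $z_i$ converges in $L^1_{\loc}(B_3;V)$. Choose $s\in(1,2)$ with $\tau_\infty(\partial B_s)=0$. Proposition \ref{prop:invisible} on $B_s$ gives $|\alpha(x)|\tau_\infty(B_s)\leq\beta(x)\tau_\infty(B_s)$, and \eqref{eq:diffuse} follows. In particular $\A^su$ is concentrated on $\Sigma$, so $u\in\SBV^{\A}(\Omega)$, and $|e(u)|\leq g$ a.e.
\smallskip

\textbf{Step two:} \textit{convergence of the strains}. Let $W_0$ be the span of the images of $A_1,\dots,A_n$. All the strains take values in $W_0$, and each $w\in W_0$ is the strain of a linear map. We add this map to $u_j$ and apply Step one to an arbitrary subsequence. For every Borel set $G\subset\Omega$ we obtain
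\begin{equation}\label{eq:shift}
\int_G|e(u)+w|\dd x\leq\liminf_j\int_G|e(u_j)+w|\dd x .
\end{equation}
For a unit vector $w_0\in W_0$, $t>0$ and $\zeta\in W$ we have
\[
0\leq|\zeta+tw_0|-t-\zeta\cdot w_0\leq\min\Big\{2|\zeta|,\frac{|\zeta|^2}{2t}\Big\}.
\]
We take $w=tw_0$ in \eqref{eq:shift} and let $t\to\infty$. By equi-integrability,
\[
\int_Ge(u)\cdot w_0\dd x\leq\liminf_j\int_Ge(u_j)\cdot w_0\dd x .
\]
The same holds for $-w_0$. Hence $\int_Ge(u_j)\dd x\to\int_Ge(u)\dd x$ for all $G$, that is, $e(u_j)\rightharpoonup e(u)$ in $L^1$. Subtracting this from $\A u_j\wt\A u$ gives $\A^su_j\wt\A^su$.
\end{proof}

\end{document}
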